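\documentclass[reqno]{amsart}
\usepackage{amssymb,hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\D}{\mathcal D}
\newcommand{\PP}{\mathcal P}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}

\title[Minimal invariable generating sets]{Sharp bounds for minimal invariable generating sets in the finite symmetric groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $m_I(S_n)$ be the maximum size of a minimal invariable generating set of $S_n$, and let $\Delta(n)$ be the number of divisors of $n$. We show that $m_I(S_n)=n/2-\log_2 n+O(1)$ for almost all $n$, whereas $m_I(S_n)=n/2+(1+o(1))\Delta(n)$ along a sequence of integers with very many divisors. This answers a question of Garzoni and Gill, and disproves their prediction that $m_I(S_n)\leq n/2$ for large $n$.
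\end{abstract}

\maketitle

\section{Introduction}

A set of conjugacy classes of a finite group $G$ \emph{invariably generates} $G$ if every choice of one element from each class generates $G$. If no proper subset has this property, the set is a \emph{minimal invariable generating set}, or \emph{MIG-set}. We write $m_I(G)$ for the maximum size of a MIG-set. Garzoni and Gill \cite[Theorem 1.1]{GG} proved that
\begin{equation}\label{e: GG}
\frac n2-\log n<m_I(S_n)<\frac n2+\Delta(n)+O\left(\frac{\log n}{\log\log n}\right),
\end{equation}
where $\Delta$ is the divisor function and $\log$ is taken in base $2$. We know of no later improvement. Our main theorem shows that the second term on each side of \eqref{e: GG} really occurs.

\begin{theorem}\label{t: main}
\leavevmode
\begin{enumerate}
\item There are a constant $c>0$ and an infinite sequence of integers $n$ with $\Delta(n)\geq n^{c/\log\log n}$, along which
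\[
m_I(S_n)=\frac n2+(1+o(1))\Delta(n).
\]
\item For every $n\geq 2$,
\[
m_I(S_n)\leq \frac n2-\log n+\max\left\{0,\ \Delta(n)-\frac{\log n}{500}\right\}+O(1).
\]
\end{enumerate}
\end{theorem}

The authors of \cite{GG} had aimed to show that $|m_I(S_n)-n/2|=O(\log n)$, and they expected that $m_I(S_n)\leq n/2$ for large $n$. By item (1), both statements are false.

On the other hand, Hardy and Ramanujan showed that $\Delta(n)=(\ln n)^{\ln 2+o(1)}$ on a set of density one (see \cite[Chapter XXII]{HW}). Item (2) and \eqref{e: GG} therefore give the following.

\begin{corollary}\label{c: main}
If $\Delta(n)\leq\frac1{500}\log n$, then $m_I(S_n)=\frac n2-\log n+O(1)$. In particular, this formula holds for primes, and on a set of integers of density one.
\end{corollary}

We do not determine the order of $m_I(S_n)-n/2$ for every $n$. Our construction needs many integers with well-placed divisors in very short intervals around $n/2$, and we obtain these only by averaging over $n$.

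\subsection{Methods of proof}
Each class of a MIG-set has a \emph{witness}: a maximal subgroup which misses that class and meets all the others \cite[Lemma 1.3]{GG}. Witnesses of distinct classes are not conjugate.

We identify the classes of $S_n$ with the partitions of $n$. For a partition $y$, let $|y|$ be its \emph{total}, that is, the sum of its parts. Let $\Sigma(y)$ be the set of totals of its subpartitions. A \emph{gap} of $y$ is an integer in $[0,|y|]\setminus\Sigma(y)$. The gaps are symmetric about $|y|/2$, and a class misses $S_t\times S_{n-t}$ exactly when $t$ is a gap.

Now fix $k$. A \emph{bundle of period $r$} is a possibly empty partition whose parts are divisible by $r$ and whose total is at most $rk$. Its \emph{defect} is $rk$ minus its total, and it is \emph{full} if the defect is zero. A partition is \emph{$k$-split} if it can be divided into full bundles. It is standard that a class meets $S_k\wr S_{n/k}$ exactly when it is $k$-split: a full bundle of period $r$ corresponds to a cycle of $r$ blocks.

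\vspace{3pt}
\noindent{\bf The lower bound.} We use almost all the maximal intransitive and imprimitive subgroups as witnesses at once. For each $t$ we need a partition which has the gap $t$, has its other gaps up to $n/2$ in a small set independent of $t$, and is $k$-split for almost every divisor $k$ of $n$. For $t$ near $n/2$ we keep the shape used in \cite{GG}, namely a partition of $t+\alpha$ with the gap $\alpha$, together with a single part $n-t-\alpha$. We choose $\alpha$ so that this part has many divisors, which then serve as periods.

\vspace{3pt}
\noindent{\bf The upper bound.} We show that an auxiliary gap $\alpha$ of about the size used in \cite{GG} is nearly always forced. This yields the next result, which answers \cite[Question 1]{GG} in the affirmative.

\begin{proposition}\label{p: partitions}
Let $W$ be a set of integers in $[1,n/2]$. Suppose that, for each $t\in W$, some partition of $n$ has $t$ as its only gap in $W$. Then $|W|\leq \frac n2-\log n+O(1)$.
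\end{proposition}

When $|W|$ is close to this bound, one of the partitions must have a large prime part. This excludes all but three transitive witnesses.

\subsection{Context}
Invariable generation goes back to Dixon \cite{Dix}. The invariant $m_I(G)$ is due to Garzoni and Lucchini \cite{GL}, who compared it with the maximum size $m(G)$ of a minimal generating set. Whiston \cite{Whi} proved that $m(S_n)=n-1$. The bound $m_I(S_n)\leq n/2+o(n)$ follows from the count of maximal subgroups by Liebeck and Shalev \cite{LS}. The upper bound in \eqref{e: GG} rests on \cite{GG2}, and so on the classification of finite simple groups. We use the same input at the end of \S\ref{s: upper}.

\subsection{Structure of the paper and notation}
The lower bound in Theorem~\ref{t: main}(1) is proved in \S\ref{s: lower}; the matching upper bound is in \eqref{e: GG}. Proposition~\ref{p: partitions} and Theorem~\ref{t: main}(2) are proved in \S\ref{s: upper}. The two sections are independent.

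We write $y+y'$ for the union of two partitions, and $q\cdot y$ for the result of multiplying each part of $y$ by $q$. Inside a partition, exponents denote multiplicities. Parts equal to $1$ are called \emph{ones}.

\section{The lower bound}\label{s: lower}

\subsection{The choice of $n$}
Let $N$ be the product of the primes in $[5,z]$. Asymptotic notation in this section refers to $z\to\infty$, uniformly in all other variables. Put $\lambda=\ln N\sim z$ and
\[
T=\lambda^2,\quad \eps=\lambda^{-5},\quad E=\exp(\lambda^{2/3}),\quad U=E^4,\quad Z=\lceil\exp(\lambda^{3/4})\rceil .
\]
Since $\log\Delta(N)\sim\lambda/\ln\lambda$, we have
\[
U=Z^{o(1)},\qquad Z=\Delta(N)^{o(1)},\qquad \Delta(N)=N^{o(1)}.
\]
We will take $n=Np$ for a prime $p\in[N^{200},2N^{200}]$. Then $\Delta(n)=2\Delta(N)\geq n^{c/\log\log n}$ for an absolute $c>0$.

Let $\D_0$ be the set of divisors of $N$ in $[\sqrt N/E,\sqrt NE]$ which are at distance more than $Z$ from every other divisor of $N$. Put $\D=\D_0\cup p\D_0$.

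\begin{lemma}\label{l: D}
We have $|\D|\sim\Delta(n)$.
\end{lemma}

\begin{proof}
For a random divisor $d$ of $N$, the variable $\ln d$ has mean $\lambda/2$ and variance $O(\lambda\ln\lambda)$. Hence almost all $d$ lie in the given interval. Suppose that such a $d$ is within $Z$ of another divisor $d'$. Then $g=\gcd(d,d')\leq Z$, and $j=Ng/(dd')$ is an integer not exceeding $Z^2$. The triple $(g,j,d'-d)$ determines $d$, so this happens for only $O(Z^4)$ divisors.
\end{proof}

A set of integers is \emph{dense on} an interval if it meets $[u,(1+\eps)u]$ for every $u$ in that interval. We call a positive integer \emph{smooth} if all its prime factors lie in $(U,2U]$.

\begin{lemma}\label{l: rich}
There is an integer $V=Z^{o(1)}$, all of whose prime factors exceed $2U$, with the following property. If $F$ is $V$ times a smooth number, then the divisors of $F$ are dense on $[V,F/V]$.
\end{lemma}

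\begin{proof}
Let $I=O(\ln\lambda)$ be least with $2^I\eps/3\geq\ln(2U)+1$, and fix a prime $q\in(2U,4U]$. By the prime number theorem with its classical error term, there are primes $q_i$, for $0\leq i<I$, with $0\leq\ln(q_i/q)-2^i\eps/3\leq\eps^2$. Put $V=q^I\prod q_i$, so that $\ln V=O(\lambda^{2/3}\ln\lambda)$.

Choosing one of $q,q_i$ for each $i$ gives divisors $q^I\exp(j\eps/3+O(I\eps^2))$ for all $0\leq j<2^I$. These are dense on $[q^I,2Uq^I]$. Now multiply by the prime factors of $F/V$, one at a time.
\end{proof}

We call such numbers $F$ \emph{rich}. An integer is \emph{good} if it has a divisor $G\in[N^{10},N^{11}]$ which is $V^3$ times a smooth number. We call $G$ a \emph{modulus} for it.

\begin{lemma}\label{l: good}
The prime $p$ can be chosen so that the following holds. Every subinterval of $[1,n]$ of length $\ell\geq Z^9$ which lies within $10^5\ell$ of $n/2$ contains at least $\ell/Z$ good numbers.
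\end{lemma}

\begin{proof}
Let $J=O(\lambda^{1/3})$ be least with $U^J\geq N^{10}$. Let $G$ and $G'$ range over the products of $V^3$ with $J$ distinct primes $\rho\in(U,2U]$. There are about $U/\ln U$ such primes, so
\[
\sigma:=\sum_G\frac1G=Z^{-o(1)},\qquad \sum_{G,G'}\frac1{\lcm(G,G')}\leq\prod_\rho\Big(1+\frac3\rho\Big)=O(1).
\]
For integers $v$ and $D\geq1$, let $X_G$ count the multiples of $G$ in $(v,v+D]$. Suppose that $v$ is uniform modulo $\lcm(G,G')$, and let $g=\gcd(G,G')$. Given $v$ modulo $g$, the variables $X_G$ and $X_{G'}$ are independent, with means $gX_g/G$ and $gX_g/G'$. The variance of $X_g$ is at most $D/g$. So the covariance of $X_G$ and $X_{G'}$ is at most $D/\lcm(G,G')$.

Now let $D\in[Z^8,N^{202}]$ be a power of $2$, let $|i|\leq10^6$, and take $v=(Nq-1)/2+iD$, where $q$ is a random odd integer in $[N^{200},2N^{200}]$. Incomplete periods contribute $O(N^{44-200})$ to the second moment, so $\sum_GX_G-\sigma D$ has mean square $O(D)$. Thus $\sum_GX_G\geq\sigma D/2$, except with probability $O(Z^{-7})$.

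There are $O(\lambda)$ pairs $(D,i)$, while $q$ is prime with probability $\gg1/\lambda$. Hence some prime $q=p$ works for all pairs. An interval as in the statement contains one of the intervals $(v,v+D]$ with $D>\ell/4$. Finally, an integer in $[1,n]$ has $O(\lambda^{1/3})$ prime factors above $U$, so it is counted at most $Z^{o(1)}$ times.
\end{proof}

We fix such a prime $p$.

\subsection{Filling bundles}
We start with two observations.

{\bf (O)} If ones make up at least half of $|y|$, then $y$ has no gaps. If in addition $k$ divides $|y|$ and no part exceeds $k$, then $y$ is $k$-split. Indeed, pack the other parts into as few bundles of period $1$ as possible. Any two of these bundles hold more than $k$ together, so there are at most $|y|/k$ of them.

{\bf (H)} Suppose that a set of common divisors of the parts of $y$ is dense on $[|y|/k,2|y|/k]$. Choosing a period from this set, we can regard $y$ as a \emph{tight} bundle, of defect at most $\eps|y|$, or as a \emph{loose} bundle, of defect in $[|y|/T,2|y|/T]$. Let $\tau>0$. If $|y|\leq2T^2\tau$, the tight defect is $O(\tau/\lambda)$. Otherwise the loose defect is at least $2T\tau$.

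\begin{lemma}\label{l: flex}
Let $e$ be a positive integer, let $e\leq\tau\leq n$, and let $a$ be the least multiple of $e$ exceeding $\tau$. For every multiple $M\geq a$ of $e$, there is a partition $Y=Y(\tau,e,M)$ of $M$ with the following properties:
\begin{enumerate}
\item Its parts are multiples of $e$ in $[a,2a)$, and $a$ is a part if $M\geq2a$.
\item If $M=M_1+\dots+M_j$, where the $M_i\geq T\tau$ are multiples of $e$, then $Y$ can be divided into subpartitions with totals $M_1,\dots,M_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\tau/2<2^Ie\leq\tau$. An \emph{adjuster} consists of the pairs $(a,a+2^ie)$ for $0\leq i\leq I$, with the last pair taken nine times. Its total is $O(\lambda\tau)$. Its partial sums include all multiples of $e$ in some interval of length $2a$. Let $Y$ consist of $\lfloor M/(T\tau)\rfloor$ adjusters, some copies of $a$, and one part in $[a,2a)$.

For (2), reserve an adjuster for each $i<j$, and treat $i=1,\dots,j-1$ in turn. At step $i$, the unused parts outside the adjusters that are still reserved have total at least $M_i$. Take them one by one until the shortfall lies in the above interval, and finish with the $i$th adjuster. What is left at the end has total $M_j$.
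\end{proof}

The next lemma leaves a total defect that is much smaller than a single part of $Y$.

\begin{lemma}\label{l: bundle}
Let $Y=Y(\tau,e,M)$, where $k,M\leq n$ and $Ze\leq\tau\leq ek/Z$. Let $\PP$ be a set of divisors of $e$ which contains $e$ and is dense on $[\tau/k,\min\{M/k,e/V\}]$. Suppose we are given a possibly empty list of bundles with periods dividing $e$. Assume that their defects are at least $2T\tau$, add up to at most $M/2$, and are divisible by $e$ with at most two exceptions.

Then $Y$ can be distributed among these bundles, and new bundles with periods in $\PP$, so that the total defect is $O(\tau/\lambda)$ and at most $Z$ bundles are not full.
\end{lemma}

\begin{proof}
To a given bundle of defect $D$, allot the amount $e\lfloor D/e\rfloor$. Let $M'$ denote the amount not yet allotted. While $M'>6T\tau$, take the largest $r\in\PP$ with $rk\leq M'/2$, and allot $e\lfloor rk/e\rfloor$ to a new bundle of period $r$. By density, this amount is at least $\min\{M'/3,ek/(3V)\}\geq T\tau$.

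We have $r=e$ unless $M'<2ek$. So only $O(V+\lambda)$ of the bundles so far are not full, and each has defect less than $e$. At the end, $\tau<M'\leq6T\tau$, and we allot $M'$ to a tight bundle. The total defect is $O((V+\lambda)e+\eps T\tau)=O(\tau/\lambda)$. If more than one amount has been allotted, then all are at least $T\tau$, and Lemma~\ref{l: flex} realizes them.
\end{proof}

\subsection{Small blocks}
A partition is \emph{closed} if $N$ divides its total and it is $k$-split for every $k\in\D_0$. A single part divisible by $N$ is closed, and so are $N$ equal parts. Unions and multiples $q\cdot y$ of closed partitions are closed.

A partition is \emph{nearly closed} if, for every $k\in\D_0$, it can be divided into full bundles and ones. It becomes closed whenever we add enough ones to make its total divisible by $N$.

\begin{lemma}\label{l: small}
In each of the following situations there is a nearly closed partition with the stated properties, whose parts not exceeding $\tau$ have total $o(\tau)$.
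\begin{itemize}
\item[(a)] Let $Z^2\sqrt N\leq\tau\leq N^{110}$. The parts exceeding $\tau$ are less than $4\tau$. Their total is at most $2N\tau$, and lies in any prescribed class modulo $N$.
\item[(b)] Let $F$ be $V^2$ times a smooth number, and let $N^2\leq\tau<F\leq N^7$. One part equals $F$, and the total is $(1+o(1))F$.
\end{itemize}
\end{lemma}

\begin{proof}
We add parts in stages, and form bundles separately for each $k\in\D_0$. The parts not yet in a bundle form the \emph{leftover} for $k$. We use the following step.

{\bf (P)} Suppose that a leftover $y$ consists of multiples of $d$, each at most $dN^{0.4}$. Packing them greedily into bundles of period $d$ gives total defect at most $dk+|y|N^{-0.09}$. If we add copies of $d$ with at least this total, we can fill these bundles, and the new leftover consists of copies of $d$.

In each case we will choose a rich number $e$ with $\tau N^{-0.49}\leq e\leq\tau N^{-0.2}$. We then take a smooth divisor $e'$ of $e$ with
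\[
\frac{\tau}{2UZ\sqrt N}\leq e'\leq\frac{\tau}{Z\sqrt N},
\]
and let $\PP$ consist of the multiples of $e'$ dividing $e$. Since $e/e'$ is rich, $\PP$ is dense on $[\tau/k,e/V]$. Also $Ze\leq\tau\leq ek/Z$, so Lemma~\ref{l: bundle} is available.

\emph{Step 1: the parts exceeding $\tau$.} In case (a), take any such $e$. It is coprime to $N$, so it has a multiple $M\in(\tau,\tau+Ne]$ in the prescribed class. Apply Lemma~\ref{l: bundle} to $Y(\tau,e,M)$.

In case (b), suppose first that $\tau\geq FN^{-1/4}$. Take $e$ dividing $F$, with $e=FN^{-0.47+o(1)}$. If $F\leq2T^2\tau$, make $(F)$ a tight bundle with period in $\PP$. Otherwise make it a loose one, and apply Lemma~\ref{l: bundle} with $M$ the least multiple of $e$ above $4F/T$.

Suppose next that $\tau<FN^{-1/4}$. Choose $d_0\mid b\mid F$ such that $d_0$ and $b/d_0$ are rich, $d_0=FN^{-0.51+o(1)}$, and $FN^{-1/4}\leq b\leq2UFN^{-1/4}$. For each $k$, make $(F)$ a loose bundle whose period is a multiple of $d_0$ dividing $b$. Add $\lfloor2F/(Tb)\rfloor$ copies of $b$ and, for each $k$, one part in $[b,2b)$ congruent to the defect modulo $b$. This lets us fill the bundle. The parts added have total $o(F)$, and they are multiples of $d_0$ not exceeding $d_0N^{0.27}$.

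Obtain $d_1,d_2,\dots$ from $d_0$ by removing the prime factors of $d_0/V$ one at a time. Let $j\geq0$ be least with $d_j\leq\tau$. For $i=0,\dots,j-1$, add $\lceil FN^{-0.005}/d_i\rceil$ copies of $d_i$ and apply (P). Each leftover now consists of multiples of $d_j$ not exceeding $d_jN^{0.27}$, and $d_j\geq\tau N^{-0.27}$.

Take $e$ dividing $d_j$, with $e=d_jN^{-0.21+o(1)}$. The leftover parts are at most $ek/4$. Pack them into bundles of period $e$, all at most half full, and all but one at least a quarter full. The defects are multiples of $e$, are at least $2T\tau$, and add up to $o(F)$. So we can apply Lemma~\ref{l: bundle} with some $M=o(F)$ independent of $k$.

\emph{Step 2: the other parts.} In every case, all parts now lie in bundles, with total defect $O(\tau/\lambda)$. At most $Z$ bundles are not full, and these have periods in $\PP$. Add enough copies of $e$, with total $O(\tau/\lambda)$, to cover the total defect. For each $k$, and each defect not divisible by $e$, add also a part equal to its remainder modulo $e$. The latter parts have total at most $\Delta(N)Ze=o(\tau)$. We can now fill all the bundles.

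The leftovers consist of multiples of $e'$ not exceeding $e\leq e'N^{0.4}$. Let $d$ run from $e'$ down to $1$, losing one prime factor at a time. At each step add $\lceil\tau/(Ed)\rceil$ copies of $d$, and apply (P); this suffices because $dk\leq\tau E/Z$. We have added a total of $O(\lambda\tau/E)$, and only ones are left over.
\end{proof}

\begin{corollary}\label{c: head}
Let $c\leq n$ be good with modulus $G$, and let $0<\tau<c$. There is a closed partition $H(c,\tau)$ with the following properties:
\begin{enumerate}
\item It has $c$ as a part, and its total is $(1+o(1))c$.
\item All parts are at least $c/N^7$, and those not exceeding $\tau$ have total $o(\tau)$.
\item The divisors of $G$ which divide all the parts are dense on $[V,N^2]$.
\end{enumerate}
\end{corollary}

\begin{proof}
We apply Lemma~\ref{l: small}(b) to a divisor $F$ of $G$. If $\tau\geq c/N^4$, take $F\in[N^6,N^7]$ and use $\tau F/c$ in place of $\tau$. Otherwise take $F\in[N^3,N^4]$ and use $N^2$ in place of $\tau$; in this case $c/F>\tau$. Add fewer than $N$ ones to close the partition, and multiply it by $c/F$. Item (3) holds because $G/F$ is rich and at least $N^3$.
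\end{proof}

\subsection{Partitions with a prescribed gap}
For $b<\tau<|y|/2$, we say that $y$ has \emph{type $(b,\tau)$} if $\tau$ is its only gap in $(b,|y|/2]$.

{\bf (A)} If $y$ has type $(b,\tau)$, then so does $y+(a)$, provided that $\tau<a<|y|-\tau-b$ and $a\neq|y|-2\tau$. Indeed, $(|y|+a)/2<|y|-b$, so the only integer to check is $|y|-\tau$, and it lies in $a+\Sigma(y)$. In particular, this applies when $\tau<a<|y|-2\tau$. The gaps below $\tau$ do not change.

Fix a prime $L$ and a power of two $L'$, both in $[Z^3,2Z^3]$. Fix also $\beta_0\in[N^{60},2N^{60}]$ which is divisible by $LL'$ and congruent to $L+L'-LL'$ modulo $N$.

\begin{lemma}\label{l: low}
For every integer $\beta\in[Z^{10},N^{110}]$ there is a closed partition $\mu_\beta$ of type $(Z^7,\beta)$, with $N^{40}\beta\leq|\mu_\beta|\leq N^{41}\beta$. Every part of $\mu_{\beta_0}$ is divisible by $L$ or $L'$. If $N/U<\beta\leq N$, then $\mu_\beta$ contains a one.
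\end{lemma}

\begin{proof}
Let $(l,l')=(L,L')$ if $\beta<Z^2\sqrt N$ or $\beta=\beta_0$, and let $(l,l')=(1,2)$ otherwise. Let $S$ be the additive monoid generated by $l$ and $l'$, and put $\gamma=ll'-l-l'<Z^7$. We use the classical fact that, for every integer $v$, exactly one of $v$ and $\gamma-v$ lies in $S$.

We first find a closed partition whose parts not exceeding $\beta$ form a partition $\nu$ of $\beta+\gamma$ with
\begin{equation}\label{e: nu}
\Sigma(\nu)=\{v\in S:\ \beta+\gamma-v\in S\},
\end{equation}
and whose other parts are less than $4\beta$ and have total at most $N^2\beta$. If $l=1$, use Lemma~\ref{l: small}(a) with $\tau=\beta$ and the class $1-\beta$. Add ones until $|\nu|=\beta-1$, and apply (O).

If $l=L$, let $\nu$ consist of $i$ copies of $L$ and $i'$ copies of $L'$, where $iL$ and $i'L'$ are at least $(\beta+\gamma)/3$. Every $v\in S$ with $v\leq|\nu|/2$ is the sum of a multiple of $L$ and a multiple of $L'$, both in $[0,|\nu|/3]$. This gives \eqref{e: nu}. For $\beta=\beta_0$ we can take $i$ and $i'$ divisible by $N$, and then $\nu$ is closed. For $\beta<Z^2\sqrt N$, add $L\cdot Y(\beta/L,1,N-i)$, and do the same for $L'$. The result is closed, by Lemma~\ref{l: flex} applied to the totals $k-i,k,\dots,k$.

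Now $\beta\notin\Sigma(\nu)$. Let $\gamma<v<2\beta$. If $v-\beta\notin S$, then $v\in\Sigma(\nu)$. If $v-\beta\in S\setminus\{0\}$, then $v-\beta-l$ or $v-\beta-l'$ lies in $\Sigma(\nu)$. Hence $\nu+(\beta+l,\beta+l')$ has type $(Z^7,\beta)$.

By (A), we may add copies of $\beta+l$ until the total exceeds $N^{40}\beta$. We may then add the remaining parts of our closed partition, and raise the numbers of added copies of $\beta+l$ and $\beta+l'$ to multiples of $N$.
\end{proof}

\begin{proposition}\label{p: gap}
Let $c_1,\dots,c_g\geq n/5$ be good numbers, where $0\leq g\leq2$, and suppose that $s=n-\sum c_i\geq n/4$. Let $\tau$ be an integer with $Z^{10}\leq\tau\leq s/4.01$. There is a partition $y$ of $s$ with the following properties:
\begin{enumerate}
\item The gaps of $y$ in $(Z^7,s/2]$ are $\tau$ and, if $\tau>N^{110}$, also $\beta_0$.
\item The partition $x=y+(c_1,\dots,c_g)$ is $k$-split for every $k\in\D$.
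\item If $N/U<\tau\leq N$, then $y$ contains a one.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{The construction.} Let $G_i$ be a modulus for $c_i$, and let $G_0$ be any modulus. Put $H_i=H(c_i,\tau)$ for $1\leq i\leq g$, and
\[
K=6^{\lceil\log N\rceil},\qquad \Lambda=(LL')^2NKG_0\cdots G_g\leq N^{37}.
\]
We speak of the \emph{low case} if $\tau\leq N^{110}$, and then put $\beta=\tau$. Otherwise we are in the \emph{high case}, and put $\beta=\beta_0$. Let $X$ consist of $3N$ copies of each multiple of $L$ or $L'$ in $(\beta,\beta+\Lambda]$. In the low case we take
\[
x=H_1+\dots+H_g+\mu_\beta+X+(u,u')+Y',\qquad Y'=Y(\beta+\Lambda,\Lambda,M').
\]
In the high case $x$ contains, in addition,
\[
H_0+(a_2)+Y,\qquad H_0=L\cdot H(a_1/L,\tau/L),\qquad Y=Y(\tau,\Lambda,M).
\]
Here $a_1\in(\tau+\Lambda,\tau+2\Lambda]$ is a multiple of $LG_0$, and $a_2\in(\tau+2\Lambda,\tau+3\Lambda]$ is a multiple of $NK$. The only part of $H_0$ exceeding $\tau$ is $a_1$. We define $M$ by requiring the parts of $x$ exceeding $\tau$ to have total $n-\tau-\beta_0$. Since $LG_0$ and $NK$ are coprime divisors of $\Lambda$, we can choose $a_1,a_2$ so that $\Lambda\mid M$. Note that
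\[
M=s-3\tau-o(n)\geq\max\{1.009\tau,\ n/16\}.
\]

In both cases $u,u'\in(\beta,\beta+\Lambda]$ are multiples of $NL$ and $NL'$ respectively, and $M'$ is defined by $|x|=n$. All the other constituents are closed, so we can choose $u,u'$ so that $\Lambda\mid M'$. The total of $\mu_\beta+X+(u,u')$ is at most $N^{152}$ in the low case, and at most $N^{102}$ in the high case. Hence $M'\sim s$ in the low case, and $M'\sim\tau$ in the high case. The partition $x$ is closed, and item (3) holds.

\emph{The gaps.} Call the parts of the $H_i$ other than $c_1,\dots,c_g,a_1$ \emph{auxiliary}. They all exceed $\beta$. In the low case, start from $\mu_\beta$, add $X+(u,u')+Y'$, and then add the auxiliary parts. By (A), item (1) holds.

In the high case, the same argument shows that the parts not exceeding $\tau$ form a partition $\nu$ of $\tau+\beta_0$, of type $(Z^7,\beta_0)$. So $\tau$ is its only gap in $(\beta_0,\tau+\beta_0-Z^7)$. Moreover, $a_1+\Sigma(\nu)$ contains every integer in $(a_1+Z^7,a_1+\tau)$ except $a_1+\beta_0$, and this lies in $a_2+\Sigma(\nu)$. Thus $\nu+(a_1,a_2)$ has type $(\beta_0,\tau)$.

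The parts of $Y$ are less than $a_1+a_2$. Either $Y=(M)$ with $M\geq1.009\tau$, or $Y$ has a part not exceeding $\tau+\Lambda$, which we add first. In both cases (A) lets us add all of $Y$, and then the remaining auxiliary parts. This proves (1).

\emph{Large blocks.} It remains to treat $k\in p\D_0$. Put $m=n/k$, so that $\sqrt N/E\leq m\leq\sqrt NE$. We first form bundles whose periods $r$ add up to $m$ and satisfy $rLL'\mid\Lambda$. There are three cases.

\begin{itemize}
\item[(i)] In the low case, make $H_1,\dots,H_g$ loose bundles. Their periods add up to less than $4m/5$. Add empty bundles of period $1$.

\item[(ii)] If $N^{110}<\tau\leq Z^2k$, do the same, but give the empty bundles periods $L$ and $L'$, using each at least once.

\item[(iii)] If $\tau>Z^2k$, work first with $k'=k-N^{70}$ in place of $k$. Make $H_0$ a tight bundle. The ratio of consecutive integers of the form $2^i3^j$ tends to $1$, so $(a_2)$ is a bundle of defect $o(\tau)$ for some period dividing $K$. For $i\geq1$, make $H_i$ tight if $|H_i|\leq2T^2\tau$, and loose otherwise.

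Apply Lemma~\ref{l: bundle} to $Y$ and the loose bundles, where $\PP$ consists of $\Lambda$ and the divisors of $G_0$. The total defect is now $o(\tau)$, so the period $\Lambda$ does not occur. On returning to $k$, every defect becomes at least $N^{70}$, while the total defect is still $o(\tau)$. The unplaced parts have total $(1+o(1))\tau$, so the periods add up to less than $m$. Add empty bundles of period $1$.
\end{itemize}

Let $Y^*=Y'$ in cases (i) and (iii), and $Y^*=Y$ in case (ii). Let $Q$ consist of the unplaced parts outside $Y^*$. It contains $X$, and the defects add up to $|Y^*|+|Q|$. We now place $Q$ so that every defect is divisible by $\Lambda$. A bundle of period $r$ can be corrected in this way by two parts of $X$, one divisible by $rL$ and the other by $rL'$.

In cases (i) and (iii), correct all bundles except one empty bundle of period $1$, and put the rest of $Q$ there. It fits, as $|Q|\leq N^{152}=o(k)$, and the last defect is automatically divisible by $\Lambda$.

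In case (ii), each part of $Q$ is divisible by $L$ or $L'$, and $|Q|\leq4\tau=o(Z^3k)$. Correct all bundles except two empty ones, of periods $L$ and $L'$. Put the remaining parts of $Q$ which are divisible by $L'$ in the second, and the others in the first. The two defects are divisible by $L$ and $L'$ respectively, and their sum is divisible by $\Lambda$. So both are divisible by $LL'$. Moving one suitable part of $X$ from the second bundle to the first makes both divisible by $\Lambda$.

Every defect is now at least $T(\beta+\Lambda)$ in cases (i) and (iii), and at least $T\tau$ in case (ii). By Lemma~\ref{l: flex}, the partition $Y^*$ fills all the bundles.
\end{proof}

\subsection{Proof of Theorem~\ref{t: main}(1)}
We still need the classes which will have imprimitive witnesses.

\begin{lemma}\label{l: witness}
Let $d\leq N/U$ divide $N$, and let $k\in\{d,pd\}$ with $k>1$. There is a partition $y_k$ of $n$ which has no gaps, is not $k$-split, and is $k'$-split for every $k'\in\D\setminus\{k\}$.
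\end{lemma}

\begin{proof}
Let $\kappa=\max\{1,dE/\sqrt N\}$, and take a prime $q\in[2\kappa,4\kappa]$. Then $q<k$ and $q\leq\sqrt N/E$. We use partitions $(h,q^j,1^i)$ in which ones make up at least half of the total, and
\[
q\mid h,\qquad k<h<2k,\qquad h+qj<qk.
\]
Such a partition is not $k$-split. A full bundle containing $h$ would have period at least $2$, so it would contain a part $q$ and have period $q$. But $h+qj<qk$.

On the other hand, let $k'\geq q$ divide the total. If $k'\geq h$, the partition is $k'$-split by (O). The same holds if $h\leq qk'\leq h+qj$, as we see by first removing a full bundle of period $q$ containing $h$.

If $k=pd$, let $h$ be the least multiple of $Nq$ above $k$. Let $j\geq0$ be the least multiple of $N$ with $h+qj\geq q\min\{k-N,p\sqrt NE\}$. Then $h+qj=O(kE^2)=o(n)$, and we complete with ones to a partition $y_k$ of $n$. It is closed. Every $k'\in p\D_0\setminus\{k\}$ satisfies $|k'-k|\geq p$ and $k'\geq k/\kappa\geq h/q$, so the previous paragraph applies.

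If $k=d$, let $h$ be the least multiple of $q$ above $k$, and let $h+qj=q(k-1)$. Complete with ones to a partition $y$ of $N^3$. Let $k'\in\D_0$. If $k'<k$, then $h\leq qk'\leq h+qj$. If $k'>k$, then $q\leq4E^2<Z<k'-k$, so $k'\geq h$. In both cases $y$ is $k'$-split.

Take a prime $P\in(N,2N]$, and complete $P\cdot y$ with ones to a partition $y_k$ of $n$. It is $k'$-split for every $k'\in\D\setminus\{k\}$, where we use (O) for $k'\in p\D_0$. Since $P>k$, a bundle for $k$ which contains a multiple of $P$ has period divisible by $P$. As $y$ is not $k$-split, neither is $y_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t: main}(1)]
For every integer $t\in[Z^{10},n/2-Z^{10}]$ we obtain a partition $x_t$ of $n$ from Proposition~\ref{p: gap}. It will have the gap $t$, and its other gaps in $(Z^7,n/2]$ will be among $\beta_0$ and the integers $\alpha,\alpha'$ chosen below.

Recall that $y$ has type $(b,\tau)$ for some $b=o(\tau)$. So its only gaps in $(b,s-b)$ are $\tau$ and $s-\tau$. We write $\approx$ for equality to within $10^{-4}n$. In each case $\alpha$ and $\alpha'$ are to be chosen so that the $c_i$ are good.

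\begin{itemize}
\item[(I)] If $t\leq0.249n$, take $g=0$ and $\tau=t$.

\item[(II)] If $0.249n<t\leq0.311n$, let $c_1\approx0.3115n$ be a modulus times a prime. Take $\tau=\alpha\approx0.065n$ and $c_2=n-t-\alpha-c_1$, so that $s=t+\alpha$. Then
\[
t<c_1<s-2b,\qquad c_1<c_2<c_1+\alpha-b.
\]
Hence $t$ is a gap. The set $c_1+\Sigma(y)$ contains every integer in $(c_1+b,n/2]$ except $c_1+\alpha$, and this lies in $c_2+\Sigma(y)$.

\item[(III)] If $0.311n<t\leq0.38n$, take $\alpha\approx0.235n$ and $\tau=\alpha'\approx0.075n$. Put $c_1=t-\alpha'$ and $c_2=n-t-\alpha$, so that $s=\alpha+\alpha'$. Since $s<t<c_2$ and $t-c_1=\alpha'$, the integer $t$ is a gap.

Also $c_1<s-2b$, and $c_1+\Sigma(y)$ contains every integer in $(c_1+b,n/2]$ other than $t$ and $c_1+\alpha$. The number $c_1+\alpha-c_2=2t+2\alpha-\alpha'-n$ lies in $(0.01n,0.16n)$, and it differs from $\alpha'$ because $n$ is odd. So $c_1+\alpha\in c_2+\Sigma(y)$.

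\item[(IV)] If $t=n/2-d>0.38n$, take $g=1$, $\tau=\alpha\in[1.01d,1.02d]$ and $c_1=n-t-\alpha$. Then $s=t+\alpha$, $c_1>t$ and $s-b>n/2$, as required.
\end{itemize}

By Lemma~\ref{l: good}, in each of these $O(n)$ choices the admissible values of $\alpha$ or $\alpha'$ form a proportion $\gg1/Z$ of some interval $[1,2^j]$ with $2^j\leq n$. Pick $Z^2$ random integers from each such interval. A given choice then fails with probability $\exp(-\Omega(Z))=o(1/n)$. So all the $\alpha$ and $\alpha'$ can be taken from one set $B_0$ of size $O(\lambda Z^2)$. Let $B$ be the set of integers in
\[
B_0\cup\{\beta_0\}\cup[1,Z^{10}]\cup[n/2-3Z^{10},n/2].
\]
Let $\mathcal F$ consist of the $x_t$, the $y_k$ of Lemma~\ref{l: witness}, and three more classes:
\begin{itemize}
\item[$\diamond$] The transpositions.
\item[$\diamond$] The union of $N$ copies of a partition of $p$ whose distinct parts are all the integers in $(Z^{10},2Z^{10}+1]$. It is $k$-split for every $k\mid n$, and its gaps up to $n/2$ are $1,\dots,Z^{10}$.
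\item[$\diamond$] The partition given by Proposition~\ref{p: gap} for $g=1$, $\tau=Z^{10}$ and a good $c_1\in[n/2+Z^{10},n/2+2Z^{10}]$. Its gaps up to $n/2$ lie in $B$, and include all integers in $(n/2-Z^{10},n/2]$.
\end{itemize}

We claim that $\mathcal F$ invariably generates $S_n$. Every integer in $[1,n/2]$ is a gap of some member, and a primitive group containing a transposition is $S_n$. By Lemma~\ref{l: witness}, it remains to exclude block sizes $k<n$ of the form $d$ or $pd$, where $d\mid N$ and $d>N/U$.

If $k=d$, then $x_k$ has a fixed point and has the gap $k$, so it is not $k$-split. If $k=pd$, then $5\leq n/k<U$. A full bundle containing the part $c_1$ of case (II) would have period in $(1,U)$, but $c_1$ has no such divisor. This proves the claim.

For $t\leq n/2$ outside $B$, the class $x_t$ is the only member of $\mathcal F$ which misses $S_t\times S_{n-t}$. For $k\in\D$, the class $y_k$ is the only member which misses $S_k\wr S_{n/k}$. These classes are distinct, and any MIG-set contained in $\mathcal F$ includes them all. By Lemma~\ref{l: D},
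\[
m_I(S_n)\geq\frac n2-O(Z^{10})+|\D|=\frac n2+(1+o(1))\Delta(n).
\]
The reverse inequality follows from \eqref{e: GG}.
\end{proof}

\section{The upper bound}\label{s: upper}

Let $W$ be a set of integers in $[1,n/2)$. For each $t\in W$, let $x_t$ be a partition of $n$ whose only gap in $W$ is $t$. Let $B$ be the set of integers in $[1,n/2]$ outside $W$. Thus every gap of $x_t$ up to $n/2$, other than $t$, lies in $B$.

Call $b\in B$ \emph{crowded} if $2/3<b'/b<3/2$ for some other $b'\in B$. Let $w$ be $3$ plus the number of crowded elements. Call $h\geq1$ \emph{exceptional} if $h\in B-B$ or $(n-h)/2\in B$. We have the following facts.

\begin{itemize}
\item[(B1)] A run of consecutive integers in $B$ has length at most $w$.
\item[(B2)] For each $d\geq1$, at most $w$ elements $b\in B$ satisfy $b-d\in B$. Indeed, such a $b$ is crowded or lies in $(d,3d]$.
\item[(B3)] For $2\leq H\leq n/4$, there are $O((w+\log H)^2)$ exceptional $h\leq H$. Indeed, two elements of $B$ within $H$ of each other are both crowded or both at most $3H$, and $B$ has at most $w$ elements in $[3n/8,n/2]$.
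\end{itemize}

\begin{lemma}\label{l: core}
Let $t\in W$ and $0<\theta<t$. Then $x_t$ has a subpartition $C$, with parts at most $\theta$, such that $|C|\leq4(w+3)\theta$ and $\Sigma(C)\supseteq\Sigma(x_t)\cap[0,\theta]$.
\end{lemma}

\begin{proof}
This is trivial for $\theta<1$. By induction, let $C$ serve for $3\theta/4$. It suffices to enlarge it by a total of at most $(w+3)\theta$.

Let $y$ consist of the parts outside $C$, and let $y_0$ consist of those among them which are less than $\theta/4$. Let $u_1<u_2<\cdots$ be the elements of $\Sigma(y)\cap[\theta/4,\theta]$. Adjoin to $C$ subpartitions of $y$ with totals $u_1$ and $u_2$, as far as these exist. If $|y_0|<3\theta/4$, adjoin also $y_0$. Call the result $C'$.

Let $v\in(3\theta/4,\theta]$ lie in $\Sigma(x_t)$ but not in $\Sigma(C')$. We claim that $u_2$ exists and $u_2\leq v$. If $|y_0|\geq3\theta/4$, then $u_2\leq3\theta/4$. Otherwise, write $v=v_0+u$ with $v_0\in\Sigma(C)$ and $u\in\Sigma(y)$. Then $u\geq\theta/4$ and $u\neq u_1$, which proves the claim.

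Now $v-u_1$ and $v-u_2$ lie in $[0,3\theta/4]\setminus\Sigma(C)$, so they lie in $B$. By (B2), there are at most $w$ such $v$. Adjoin a subpartition with total $v$ for each of them.
\end{proof}

The next proposition is the main tool of this section.

\begin{proposition}\label{p: structure}
Let $R=\exp(c_0\sqrt w\log w)$, where $c_0$ is a large absolute constant. Let $h\equiv n\pmod 2$ be non-exceptional, with $2w+2<h\leq n/R$, and put $t=(n-h)/2$. Then there is $\alpha\in B$ with $h/2-w-1\leq\alpha<h$ such that one of the following holds:
\begin{itemize}
\item[(a)] $n-t-\alpha$ is a part of $x_t$;
\item[(b)] for some $\alpha^*\in B$ with $\alpha^*<\alpha$, the number $\alpha-\alpha^*$ is a difference of two crowded elements.
\end{itemize}
\end{proposition}

\begin{proof}
Let $a_1\leq\dots\leq a_m$ be the parts of $x_t$. Put $y_j=(a_1,\dots,a_j)$ and $s_j=|y_j|$. In this proof, ``gap'' refers to $x_t$. A positive integer less than $a_{j+1}$ and outside $\Sigma(y_j)$ is a gap. Both $t$ and $t+h$ are gaps. Since $h\notin B-B$,
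\begin{equation}\label{e: pair}
\text{no two gaps less than $t$ differ by $h$.}
\end{equation}

Suppose that $a_m>t$. All integers in $(s_{m-1},n/2]$ are gaps, so (B1) gives $s_{m-1}\geq n/2-w-1>t$. Then $\alpha=s_{m-1}-t<h$ is a gap, and (a) holds.

Assume from now on that $a_m<t$. Place $a_m,a_{m-1},\dots$ in turn into two bins of capacity $t$, until we reach a part $a_i$ which fits in neither. For $j\geq i$, let $v$ and $v^*$ be the unused capacities when exactly the parts of $y_j$ are unplaced. Then
\begin{equation}\label{e: bins}
v,\ v+h,\ v^*,\ v^*+h\notin\Sigma(y_j),\qquad s_j=v+v^*+h.
\end{equation}

\emph{Case 1: $a_i\geq10h$.} Let $g\geq g^*$ be the unused capacities for $j=i$. They are less than $a_i$, so they are gaps. By \eqref{e: pair} and \eqref{e: bins}, the numbers $\alpha=g+h-a_i$ and $\alpha^*=g^*+h-a_i$ lie in $(0,h)$. They are not in $\Sigma(y_{i-1})$, so they are gaps as well.

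We have $a_i-s_{i-1}=h-\alpha-\alpha^*$, and all integers in $(s_{i-1},a_i)$ are gaps. By (B1), $\alpha\geq(h-w-1)/2$. If $g>g^*$, then $g$ and $g^*$ are crowded, and (b) holds.

Suppose that $g=g^*$. Then $g+h<g+a_m\leq t$, so by \eqref{e: pair} some subpartition has total $g+h<2a_i$. It uses at most one part from the bins, so it is disjoint from one bin. Together with that bin it has total $t+h$, a contradiction.

\emph{Case 2: $a_i<10h$.} We show that this is impossible. If $a_{j+1}\geq10h$, then $j\geq i$. By \eqref{e: pair}, both capacities in \eqref{e: bins} are then at least $a_{j+1}-h$. Hence
\begin{equation}\label{e: dense}
s_j\geq2a_{j+1}-h\qquad\text{whenever }a_{j+1}\geq10h.
\end{equation}
A \emph{stage} is a pair $(l,X)$, where $X$ is a non-empty set of integers in $[1,t]$ of diameter less than $2h$, such that:
\begin{itemize}
\item[$\diamond$] for each $v\in X$, we have $v+h<s_l$ and $v,v+h\notin\Sigma(y_l)$;
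\item[$\diamond$] every part not exceeding $\min X$ belongs to $y_l$.
\end{itemize}
For example, $(m,\{t\})$ is a stage. Given a stage, define $j<l$ by $s_j<\max X+h<s_{j+1}$, and put $a=a_{j+1}$.

{\bf Claim 1}: $\max X\leq4(w+3)(a+h)$.

Suppose not, and put $v=\max X$. Take $C$ from Lemma~\ref{l: core} with $\theta=a+h<\min X$. Then $C$ lies in $y_l$, and $|C|<v$. Adjoin parts of $y_{j+1}$ to $C$ until the total first exceeds $v+h$, obtaining $C'$. The numbers $|C'|-v-h$ and $|C'|-v$ lie in $(0,\theta]\setminus\Sigma(C')$. So they are gaps, contrary to \eqref{e: pair}.

{\bf Claim 2}: Suppose that $a\geq10h$. Then $\min X>2a-2h$, and $B$ has at least $|X|$ elements in $(a-h,a)$. Moreover, there is a stage $(j,X'')$ with $|X''|>|X|$ and $a-h<\min X''<a$.

If $s_j<v=\max X$, then $s_{j+1}-v-h$ and $s_{j+1}-v$ are gaps less than $a$. If $s_j>v+h$ for some $v\in X$, then $s_j-v-h$ and $s_j-v$ are gaps less than $3h$. Both possibilities contradict \eqref{e: pair}. So $v<s_j<v+h$ for all $v\in X$, and \eqref{e: dense} gives $\min X>2a-2h$. The set
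\[
X'=\{s_{j+1}-h-v:\ v\in X\}
\]
lies in $(a-h,a)$, and consists of gaps.

Take $v'\in X'$. Then $v'+h\notin\Sigma(y_{j+1})$, but $v'+h\in\Sigma(x_t)$ by \eqref{e: pair}. A subpartition with this total uses exactly one part $a'$ outside $y_j$, and $a'\neq a$. Thus $a<a'<a+h<\min X$, so $y_j+(a')$ lies in $y_l$. Taking complements in $y_j+(a)$ and in $y_j+(a')$, we see that $v'',v''+h\notin\Sigma(y_j)$ for every $v''$ in
\[
X''=X'\cup(X'+a'-a).
\]
Also $X''\subseteq(a-h,a+h)$, and $a+2h<s_j$ by \eqref{e: dense}. This proves Claim 2.

Start from $(m,\{t\})$, and apply Claim 2 for as long as possible, say $J$ times. From one application to the next, $a$ is replaced by a number less than $a/2+h<a-h$. So the intervals $(a-h,a)$ are disjoint, and they contain at least $2+3+\dots+J$ crowded elements. Therefore $J=O(\sqrt w)$.

By Claim 1, each application divides $\max X$ by at most $O(w)$, and $\max X=O(wh)$ at the last stage. Hence $t\leq O(w)^{J+1}h$. This contradicts $h\leq n/R$ if $c_0$ is large.
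\end{proof}

\begin{proposition}\label{p: count}
There is an absolute constant $c_1$ such that $B$ meets $[H/2-\sqrt H,H)$ whenever $c_1w^4\leq H\leq n/R$. Moreover,
\[
|B|\geq\log n+\frac w{10}-O(1).
\]
\end{proposition}

\begin{proof}
If $c_1$ is large, (B3) provides a non-exceptional $h\equiv n\pmod2$ in $[H-\sqrt H,H]$. Proposition~\ref{p: structure} then gives the first assertion.

It follows that consecutive elements $b<b'$ of $B$ in $[c_1w^4,n/R]$ satisfy $\log(b'/b)\leq1+O(1/\sqrt{b'})$. The elements $b'$ with $b'/b>2$ grow geometrically, so their error terms have bounded sum. If $n/R\geq3c_1w^4$, then the interval contains elements of $B$ within a factor $3$ of each endpoint. Summing over all consecutive pairs in $B$, we obtain
\[
\sum\min\{1,\log(b'/b)\}\geq\log n-O(\sqrt w\log w),
\]
and this is trivial if $n/R<3c_1w^4$. At least $(w-3)/2$ terms are less than $\log(3/2)<3/5$. So the left side is at most $|B|-(w-3)/5$, and the result follows.
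\end{proof}

Proposition~\ref{p: partitions} follows at once, after discarding $n/2$ from $W$ if necessary. We turn to transitive witnesses.

\begin{lemma}\label{l: prime}
Suppose that $n$ is large and $w\leq\frac1{40}\log n$. Then, for some $t\in W$, a permutation of cycle type $x_t$ has a power which is a cycle of prime length $\ell\in(n/3,n/2)$.
\end{lemma}

\begin{proof}
Here $R=n^{o(1)}$. By Proposition~\ref{p: count}, $B$ has at least $(1/5-o(1))\log n>7w$ elements in $[n^{0.7},n^{0.9}]$. Taking every sixth uncrowded one, we find $w$ uncrowded elements whose successive ratios exceed $10$.

For one of these, say $\alpha$, no difference of two crowded elements lies in $[\alpha/3,\alpha]$. Otherwise we could choose such a pair for each $\alpha$, and obtain a graph with $w$ edges on fewer than $w$ points of the real line. This graph would contain a cycle. But the longest edge of that cycle would be longer than all the others together, which is absurd.

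Let $h\equiv n\pmod2$ be non-exceptional, with $1.4\alpha\leq h\leq1.5\alpha$. Since $\alpha$ is uncrowded, it is the element supplied by Proposition~\ref{p: structure}, and (b) fails. So $\ell=(n+h)/2-\alpha$ is a part of $x_t$, where $t=(n-h)/2$. By (B3), all but $O(\log^2n)$ integers $\ell\in[n/2-0.3\alpha,n/2-0.25\alpha]$ arise in this way.

By Huxley's theorem \cite{Hux}, the interval $[x,x+y]$ contains $(1+o(1))y/\ln x$ primes whenever $x^{0.6}\leq y\leq x$. So we can take $\ell$ prime. No other part of $x_t$ is divisible by $\ell$. Such a part would equal $\ell>t$, and then every integer in $(h,t)$ would be a gap, contrary to (B1). The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t: main}(2)]
We may assume that $n$ is large. Take a MIG-set of size $r\geq n/3$, and choose witnesses. Let $W$ be the set of $t<n/2$ such that a conjugate of $S_t\times S_{n-t}$ is one of them, and let $x_t$ be the corresponding class. If $r'$ witnesses are transitive, then Proposition~\ref{p: count} gives
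\begin{equation}\label{e: final}
r\leq\frac n2-\log n-\frac w{10}+r'+O(1).
\end{equation}

Suppose that $w\leq\frac1{40}\log n$. Every transitive witness meets every $x_t$, so it contains an $\ell$-cycle as in Lemma~\ref{l: prime}. A primitive group containing a cycle of prime length at most $n-3$ contains $A_n$, by Jordan's theorem \cite[Theorem 3.3E]{DM}. Also, $\ell$ divides the order of an imprimitive group $S_k\wr S_{n/k}$ only if $k\in\{2,n/2\}$. So $r'\leq3$, and we are done.

Suppose finally that $w>\frac1{40}\log n$. Fewer than $\Delta(n)$ witnesses are imprimitive. A primitive witness has at least $r-1\geq n/3-1$ conjugacy classes. By \cite[Theorems 1.1 and 1.2]{GG2}, a primitive group of diagonal or almost simple type has $O(n^\delta)$ classes, for an absolute $\delta<1$, apart from two families. These are the alternating and symmetric groups acting on subsets, and the subgroups of $\mathrm{P\Gamma L}_d(q)$ acting on $1$-spaces.

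By the O'Nan--Scott theorem, a primitive witness therefore belongs to one of these two families, or is affine, or is a wreath product in product action. The proof of \cite[Proposition 1.5]{GG} shows that the maximal subgroups of these four kinds form $O(\log n/\log\log n)$ conjugacy classes. Thus $r'\leq\Delta(n)+o(\log n)$, while $w/10>\frac1{400}\log n$. The theorem now follows from \eqref{e: final}.
\end{proof}

\end{document}
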